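\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\centerline{\bf A direct proof of complete integrability}
\medskip
\centerline{\bf for the classical systems with potential $q^{-2}+cq^2$}
\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf Abstract}
\medskip\noindent
{\em For all classical root systems and all couplings, integrability in the
potential $V(q)=q^{-2}+cq^2$ is deduced from one formula for the Poisson
bracket of two traces. The formula is proved by elementary matrix algebra.}

\bigskip\bigskip\noindent
This note concerns $n$ particles on a line with the energy
$\frac12\sum p_j^2+U$, where
\begin{equation}\label{U}
U=g^2\sum_{j<k}\bigl[V(q_j-q_k)+\varepsilon V(q_j+q_k)\bigr]
+\sum_{j}\bigl[g_1^2\,V(q_j)+g_2^2\,V(2q_j)\bigr].
\end{equation}
Either $\varepsilon=1$, or $\varepsilon=g_1=g_2=0$. The Poisson bracket is
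normalized by $\{p_j,q_k\}=\delta_{jk}$.

Olshanetsky and Perelomov [1] connected these systems with semi-simple Lie
algebras. Perelomov [2] treated $V(q)=q^{-2}+cq^2$ and found integrals $I_k$,
together with commuting quantities $B_k$ that depend exponentially on time
(see also Adler [3]). His argument takes the Lax pair and the involution
theorem for $c=0$ from earlier papers, and it does not compute $\{I_k,I_l\}$.
The shortest complete proofs we know use the Hamiltonian reduction of Kazhdan,
Kostant and Sternberg [4]; see [5], [6] and, for $\varepsilon=1$,
[7].\footnote{Another route is to prove quantum integrability with exchange
(Dunkl) operators [8] and pass to the classical limit.}
There one forms a quotient of a space of matrices, shows that the bracket
descends to it, parametrizes the quotient by $p$ and $q$, and checks that these
coordinates are canonical.

Our purpose is to replace all these steps by the expansion of a single trace.
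The same calculation serves for both values of $\varepsilon$. It needs no Lax
equation, reduction theorem or scattering theory, and no result of the cited
papers is assumed.

As in [2], we first collect the quadratic terms and pass to
\begin{equation}\label{H}
H=\frac12\sum_{j=1}^n\bigl(p_j^2+\omega^2q_j^2\bigr)+U_0,
\end{equation}
where $U_0$ is (\ref{U}) with $V(q)=q^{-2}$. For $\varepsilon=1$ this is
exactly the given system, with $\omega^2=2c\,[2(n-1)g^2+g_1^2+4g_2^2]$.
For $\varepsilon=0$ we take $\omega^2=2cng^2$. The two systems then differ only
in the motion of the centre of mass, to which we return at the end.

Put $m=1+\varepsilon$. The matrix indices $a,b$ run over $1,\dots,n$ if
$\varepsilon=0$. They run over $\pm1,\dots,\pm n$ if $\varepsilon=1$, and then
$q_{-j}=-q_j$, $p_{-j}=-p_j$. Let $e$ be the column of ones, let
$S_{ab}=\delta_{a,-b}$, and set
\[
C=g\,(ee^T-1)+\kappa S,
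\]
where $\kappa=0$ for $\varepsilon=0$ and $(g+\kappa)^2=8g_1^2+2g_2^2$ for
$\varepsilon=1$. On the dense set where the $q_a$ are distinct, define
\begin{equation}\label{L}
Q=\operatorname{diag}(q_a),\qquad L_{aa}=p_a,\qquad
L_{ab}=\frac{iC_{ab}}{q_a-q_b}\quad(a\ne b).
\end{equation}
Since $C$ has zero diagonal and $L_{ab}L_{ba}=C_{ab}^2/(q_a-q_b)^2$, we have
\begin{equation}\label{C}
[Q,L]=iC,\qquad \tr(L^2+\omega^2Q^2)=2mH.
\end{equation}
Write $Z=L-i\omega Q$, $Z^*=L+i\omega Q$, $N=L^2+\omega^2Q^2$, and
\[
B_k=\tr Z^k,\qquad B_k^*=\tr (Z^*)^k,\qquad I_k=\tr N^k .
\]
We shall prove the following statements.
\begin{description}
\item[I.] {\em Along the flow of $H$ one has $B_k(t)=e^{-ik\omega t}B_k(0)$ and
$B_k^*(t)=e^{ik\omega t}B_k^*(0)$.}
\item[II.] {\em All the $I_k$ are integrals of motion, and
$I_1=2mH,\,I_2,\dots,I_n$ are independent.}
\item[III.] {\em $\{B_k,B_l\}=0$ and $\{I_k,I_l\}=0$ for all $k,l$.}
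\end{description}

Let $f=\tr F(Q,L)$, where $F$ is a polynomial in two noncommuting variables.
For $\varepsilon=1$, conjugation by $S$ changes the signs of $Q$ and $L$.
Monomials of odd degree then have zero trace, so in this case we take $F$ even.
Define the matrices $f_Q$ and $f_L$ by
$\delta f=\tr(f_Q\,\delta Q+f_L\,\delta L)$ for arbitrary matrix variations.
For any matrix $T$, the variation $\delta Q=[T,Q]$, $\delta L=[T,L]$ changes
$F$ by the traceless matrix $[T,F]$. Hence
\begin{equation}\label{inv}
\tr\bigl(f_Q[T,Q]+f_L[T,L]\bigr)=0 .
\end{equation}
We claim that any two such traces $f,h$, regarded as functions of $p$ and $q$,
satisfy\footnote{Formula (\ref{main}) is known as a consequence of reduction
[4]--[7], and the idea of starting from the constant commutator (\ref{C}) comes
from [4]. What is offered here is the direct derivation. The condition $Me=0$
below is familiar from Moser's Lax pair [9]. Terms like the last one in
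(\ref{exp}) occur within reduction theory in [10, eq.~(2.12)] and [6, eq.~(4)].}
\begin{equation}\label{main}
\{f,h\}=m\,\tr(f_Lh_Q-f_Qh_L).
\end{equation}

The idea is to use $[Q,L]={\rm const}$ with a Lagrange multiplier, so that the
off-diagonal entries of $L$ never have to be differentiated. For any matrix
$M_f$, subtracting $\tr(M_f\,d[Q,L])=0$ from $df$ gives
\begin{equation}\label{df}
\begin{gathered}
df=\tr(X_f\,dQ+Y_f\,dL),\\
X_f=f_Q+[M_f,L],\qquad Y_f=f_L-[M_f,Q].
\end{gathered}
\end{equation}
Take $(M_f)_{ab}=(f_L)_{ab}/(q_b-q_a)$ for $a\ne b$, which makes $Y_f$
diagonal. The diagonal of $M_f$ is still free, and we choose it so that
\[
M_f\,e=0 .
\]
For $\varepsilon=1$ the matrices $f_Q,f_L$ are odd polynomials in $Q,L$, so
their entries change sign under $(a,b)\to(-a,-b)$. The entries of $M_f$ are
therefore unchanged, that is, $M_f$ commutes with $S$, and those of $X_f,Y_f$
change sign.

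Both $dQ$ and $Y_f$ are diagonal, so (\ref{df}) says that
\begin{equation}\label{part}
\frac{\partial f}{\partial q_j}=m\,(X_f)_{jj},\qquad
\frac{\partial f}{\partial p_j}=m\,(Y_f)_{jj}.
\end{equation}
The same holds for $h$. As $Y_f$ and $Y_h$ are diagonal, it follows that
$\{f,h\}=m\tr(Y_fX_h-X_fY_h)$. Substitute the expressions (\ref{df}). The terms
containing only $M_f$, and those containing only $M_h$, vanish by (\ref{inv}).
The terms containing both are
\[
\tr\bigl([M_f,L][M_h,Q]-[M_f,Q][M_h,L]\bigr)=\tr\bigl([M_h,M_f]\,[Q,L]\bigr),
\]
by cyclicity of the trace. Thus
\begin{equation}\label{exp}
\{f,h\}=m\tr(f_Lh_Q-f_Qh_L)+im\tr\bigl([M_h,M_f]\,C\bigr).
\end{equation}
None of the three parts $1$, $ee^T$, $S$ of $C$ contributes to the last term:
the commutator $[M_h,M_f]$ is traceless, it annihilates $e$, and
$[M_h,M_f]S=[M_h,M_fS]$ is traceless too. This proves
(\ref{main}).\footnote{The Lax matrices of order $2n+1$, available when
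$g_1\neq0$ and $g_1^2-2g^2+\sqrt2\,gg_2=0$, are covered by the same proof. Add
an index $0$ with $q_0=p_0=0$ and $e_0=g_1/g$, and take $g+\kappa=\sqrt2\,g_2$.
The condition on the couplings says that $C_{00}=0$.}

We now draw the consequences. With $H$ as the first argument, (\ref{main}) reads
$\dot h=\tr(h_QL-\omega^2h_LQ)$. So every trace is differentiated in time as
though $\dot Q=L$ and $\dot L=-\omega^2Q$, or equivalently as though
$\dot Z=-i\omega Z$ and $\dot Z^*=i\omega Z^*$. The trace of any product of $r$
factors $Z$ and $s$ factors $Z^*$ is therefore proportional to
$e^{i(s-r)\omega t}$. Statement I is a special
case.\footnote{The matrix equation of [2] is not needed, but it is easily
recovered. For $f=mH$ the matrix $M=M_f$ is symmetric, so it commutes with $C$.
By (\ref{part}), Hamilton's equations say that $\dot Q=L-[M,Q]$ and that
$\dot L+X_f$ has zero diagonal. Since $[Q,\dot L]=-[\dot Q,L]$, we get
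$[Q,\dot L+X_f]=[M,[Q,L]]=0$. Hence $\dot L=-X_f$ and
$\dot Z=[Z,M]-i\omega Z$.}
For $\omega\ne0$, expanding the powers of $Q=(Z^*-Z)/2i\omega$ also gives
\begin{equation}\label{sol}
\tr Q(t)^k=\tr\Bigl(Q(0)\cos\omega t+L(0)\,\frac{\sin\omega t}{\omega}\Bigr)^k .
\end{equation}
The coordinates are thus the eigenvalues of the matrix in parentheses, which is
the explicit solution of [11].

Next, $N=\frac12(ZZ^*+Z^*Z)$, so every term of $I_k$ has $r=s$ and is conserved.
If $(p,q)$ is replaced by $(\lambda p,\lambda q)$ and $\lambda\to\infty$, the
off-diagonal part of $L$ disappears. Then $\lambda^{-2k}I_k$ tends, with its
derivatives, to $m\sum_j(p_j^2+\omega^2q_j^2)^k$. The first $n$ of these power
sums have a nonzero Jacobian with respect to $p$, by Vandermonde's formula.
Hence the rational function $\det(\partial I_k/\partial p_j)$ is nonzero on a
dense open set, and II is proved. The same limit shows that $B_{mk}$,
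$1\le k\le n$, are independent, and that for $\omega\ne0$ so are the $2n$
functions $B_{mk},B_{mk}^*$.

It remains to prove the involution. We have $(B_k)_Q=-i\omega\,(B_k)_L$, so
(\ref{main}) gives $\{B_k,B_l\}=0$ at once. With $R_k=kN^{k-1}$ we have
$(I_k)_L=LR_k+R_kL$ and $(I_k)_Q=\omega^2(QR_k+R_kQ)$. Since $R_k$ and $R_l$
commute,
\[
\tr\bigl((I_k)_L(I_l)_Q\bigr)
=\omega^2\tr\bigl(LR_kQR_l+LR_lQR_k+R_kR_l(QL+LQ)\bigr).
\]
This is symmetric in $k$ and $l$, so $\{I_k,I_l\}=0$ by (\ref{main}).
Statements I--III, and with them the complete integrability of (\ref{H}), are
proved.

\medskip
We close with the centre of mass for $\varepsilon=0$, $n\ge2$. In [2] the
systems (\ref{U}) and (\ref{H}) are identified by imposing $\sum q_j=0$. The
$I_k$ need not remain in involution after this restriction, so we add a proof
that the relative motion is itself integrable. Its phase space is
$\Sigma=\{\sum q_j=\sum p_j=0\}$, and its Hamiltonian is $H'=H|_\Sigma$ for both
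systems. We regard functions on $\Sigma$ as functions unchanged by a common
shift of the $q_j$ or of the $p_j$; this preserves brackets. It is enough to
find $n-1$ independent commuting integrals on $\Sigma$, because $\sum p_j$ then
completes the set for (\ref{U}).

The functions $b_k=\tr(Z-B_1/n)^k$, $2\le k\le n$, are unchanged by these
shifts. Each is $B_k$ plus a polynomial of weight $k$ in $B_1,\dots,B_{k-1}$.
They are therefore independent, they commute, and $\{H',b_k\}=-ik\omega b_k$.
For $\omega=0$ they are the required integrals. For $\omega\ne0$ take
\begin{equation}\label{rel}
H',\qquad b_k^2/b_2^k\quad(3\le k\le n).
\end{equation}
These are independent because the ratios commute with $b_2$ and $H'$ does not.

The rational integrals (\ref{rel}) are real when $\omega^2<0$. When $\omega>0$,
a Poincar\'e section gives real analytic ones on the dense invariant set
$b_2\ne0$ in $\Sigma$. Each trajectory there crosses the hypersurface
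$\Gamma=\{b_2>0\}$ transversally, at intervals $\pi/\omega$. Since
$\operatorname{Im}b_2=-2\omega D$ with $D=\sum p_jq_j$, this hypersurface is an
open part of $\{D=0\}$. By (\ref{sol}), the function
$G_k=(\tr Q^k)^2/(\tr Q^2)^k$ has the same value $J_k$ at all crossings, so
$J_k$ is an integral. On $\Gamma$, the difference $dJ_k-dG_k$ is a multiple of
$dD$. The $G_k$ depend only on $q$ and are homogeneous of degree zero, so they
commute with each other and with $D$. Hence $\{J_k,J_l\}$ vanishes on $\Gamma$
and, being an integral, everywhere. For generic $q$ the differentials
$dG_3,\dots,dG_n,dD$ are independent, and on $\Gamma$ we have $\{J_k,D\}=0$
while $\{H',D\}\ne0$. Thus $H',J_3,\dots,J_n$ are independent real integrals in
involution.

\bigskip
\centerline{\bf References}
{\small
\begin{enumerate}
\item[{[1]}] M. A. Olshanetsky, A. M. Perelomov, Invent. Math. {\bf 37} (1976) 93.
\item[{[2]}] A. M. Perelomov, {\em Completely integrable classical systems
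connected with semi-simple Lie algebras. II}, Preprint ITEP-27 (1976),
arXiv:math-ph/0111018.
\item[{[3]}] M. Adler, Commun. Math. Phys. {\bf 55} (1977) 195.
\item[{[4]}] D. Kazhdan, B. Kostant, S. Sternberg, Comm. Pure Appl. Math.
{\bf 31} (1978) 481.
\item[{[5]}] P. Etingof, {\em Lectures on Calogero--Moser systems},
arXiv:math/0606233.
\item[{[6]}] J. Avan, {\em Integrable extensions of the rational and
trigonometric $A_N$ Calogero Moser potentials}, arXiv:hep-th/9306112.
\item[{[7]}] M. Fairon, T. G\"orbe, {\em Superintegrability of Calogero--Moser
systems associated with the cyclic quiver}, arXiv:2101.05520.
\item[{[8]}] A. P. Polychronakos, Phys. Rev. Lett. {\bf 69} (1992) 703.
\item[{[9]}] J. Moser, Adv. Math. {\bf 16} (1975) 197.
\item[{[10]}] J. Avan, O. Babelon, M. Talon, {\em Construction of the classical
$R$-matrices for the Toda and Calogero models}, arXiv:hep-th/9306102.
\item[{[11]}] M. A. Olshanetsky, A. M. Perelomov, Lett. Nuovo Cimento {\bf 16}
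(1976) 333.
\end{enumerate}}

\end{document}
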